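\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\tS}{\widetilde{S}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\supp}{supp}

\title[Spin characters and Sylow subgroups]{On the restriction of spin characters of $S_n$ to Sylow subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The irreducible constituents of the restriction of a spin character of $S_n$ to a Sylow $q$-subgroup are determined for all $n$ and all primes $q$. For $q=3,5$ and $n\geq 11$, an irreducible character $\theta$ of the Sylow subgroup occurs in the spin character indexed by $\lambda$ if and only if $\lambda_1\leq n-t(\theta)$, for an explicit statistic $t$. The exceptions for $n\leq 10$ are listed. For $q\geq 7$ the restriction contains the regular character. More generally, this is shown to hold for every subgroup of $S_n$ of order prime to $30$.
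\end{abstract}

\maketitle

\section{Introduction}

Let $\tS_n$ be a Schur double cover of the symmetric group $S_n$. Its irreducible characters that do not come from $S_n$ are the \emph{spin characters} $\zeta^\lambda$, indexed, up to multiplication by the sign, by the partitions $\lambda$ of $n$ into distinct parts. A subgroup of odd order in $S_n$ lifts uniquely to an isomorphic subgroup of $\tS_n$. In particular this is so for a Sylow $q$-subgroup $T_n$ when $q$ is an odd prime. Which irreducible characters of $T_n$ appear in the restriction of $\zeta^\lambda$?

For the characters of $S_n$ itself and the trivial character of $T_n$, this was asked by Zalesski and answered by Giannelli and Law \cite[Theorem A]{GL1}. For spin characters we answer the question for every irreducible character $\theta$ of $T_n$. The answer involves an integer $t(\theta)$, with $0\leq t(\theta)\leq n/q$, which is read off from the usual recursive description of $\theta$ (see Definition \ref{def:t}, where \emph{generic} characters are also defined).

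\begin{thm}\label{main}
Let $q$ be an odd prime, let $\lambda$ be a partition of $n$ into distinct parts, and let $\theta$ be an irreducible character of $T_n$.
\begin{enumerate}
\item If $q\geq 7$, then $\theta$ occurs in the restriction of $\zeta^\lambda$ with multiplicity at least $\theta(1)$.
\item If $q=3$ or $5$, then $\theta$ occurs in the restriction of $\zeta^\lambda$ if and only if
\[
\lambda_1\leq n-t(\theta),
\]
except that $\theta$ does not occur in the following cases:
\begin{enumerate}
\item $q=3$, $\lambda=(2,1)$, and $\theta$ is nontrivial;
\item $q=3$, $\lambda=(3,2,1)$, and $\theta=\theta_1\times\theta_2$ with both factors trivial or both nontrivial;
\item $q=3$, $\lambda=(4,3,2)$ or $(4,3,2,1)$, and $\theta$ is one of the four generic characters of $T_9=T_{10}$;
\item $q=5$, $\lambda=(3,2)$, $(3,2,1)$ or $(4,3,2,1)$, and $\theta$ is trivial.
\end{enumerate}
\end{enumerate}
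\end{thm}

The trivial character has $t=\lfloor n/q\rfloor$. Thus for $q=3,5$ and $n\geq 11$, the spin representation indexed by $\lambda$ has a nonzero $T_n$-fixed vector exactly when $\lambda_1\leq n-\lfloor n/q\rfloor$, and it then contains every irreducible representation of $T_n$. This is quite unlike the situation for $S_n$, where for $n\geq 11$ at most two irreducibles lack a fixed vector \cite{GL1}. The two results together give all constituents of the Sylow permutation characters of $\tS_n$ and of the double cover $\tA_n$ of the alternating group, at every odd prime. The prime $2$ is easy for spin characters and is treated in Section 5.

Multiplicities of this kind are called Sylow branching coefficients in \cite{GL2}. For $S_n$ and $q\geq 5$, their positivity is studied in \cite{GL2} when $\theta$ is linear, and in \cite{GL3} for general $\theta$, by means of statistics on labelled trees; our $t(\theta)$ is a statistic of the same sort. For $S_n$ and $q=2$ see \cite{LO} and \cite{V}. The closest earlier results on spin characters that we know of concern cyclic subgroups. Zalesski \cite{Z} treated elements of prime order, and Prasad, Velmurugan and Staroletov \cite{PVS} found the minimal polynomials of arbitrary elements. Part (1) of Theorem \ref{main} is a special case of the following result, which requires nothing of the subgroup beyond its order.

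\begin{thm}\label{regular}
If $H$ is a subgroup of $S_n$ of order prime to $30$, then the restriction to $H$ of every spin character contains the regular character of $H$.
\end{thm}

None of the primes $2,3,5$ can be admitted here. Subgroups of even order need not lift, and a $3$-cycle or a $5$-cycle fixes no nonzero vector in the representation indexed by $(n)$.

To prove Theorem \ref{main} we attach to $\theta$ a nonnegative combination of Schur $P$-functions, and show that it has the same constituents as a product of a few $P$-functions of degree at most $5$. The constituents of such products are found by multiplying in one factor at a time, as is done for ordinary Schur functions in \cite[Section 3]{Su}. The passage from $T_m$ to $T_{qm}$ uses a version with multiplicities of an observation in \cite[Section 3]{GL1}: a constituent for the base group which is moved by the top group gives rise to an induced module.

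\section{Preliminaries}

Our references are \cite{HH} and \cite{St} for spin characters, and \cite[III.8]{M} for the Schur $P$-functions $P_\lambda$. A partition is \emph{strict} if its parts are distinct. Apart from cycle types, all partitions below are strict. We write $\ell(\lambda)$ for the number of parts, $P_r$ for $P_{(r)}$, and $p_k$ for the power sums. The $P_\lambda$ form a basis of $\mathbb{Q}[p_1,p_3,p_5,\ldots]$. Let $[P_\lambda]F$ be the coefficient of $P_\lambda$ in $F$, and let $\supp F$ be the set of $\lambda$ for which it is nonzero. Let $g^{\lambda/\mu}$ be the number of ways to build $\lambda$ from $\mu$ one cell at a time through strict partitions, and put $g^\lambda=g^{\lambda/\emptyset}$.

Let $z$ be the central involution with $\tS_n/\langle z\rangle=S_n$. We identify each element of odd order in $S_n$ with its unique lift of odd order. If $n-\ell(\lambda)$ is odd there are two spin characters indexed by $\lambda$. They agree on $\tA_n$, and $\zeta^\lambda$ denotes either one. Let $W_\lambda$ be the restriction to $\tA_n$ of a module affording $\zeta^\lambda$. It is either irreducible or the sum of two non-isomorphic irreducibles conjugate under $\tS_n$. Each irreducible spin module of $\tA_n$ lies in exactly one $W_\lambda$.

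The next proposition collects the standard facts that we use.

\begin{prop}\label{facts}
The following hold.
\begin{enumerate}
\item $P_\mu P_\nu$ is a nonnegative integer combination of functions $P_\lambda$ with $\lambda_1\leq\mu_1+\nu_1$.
\item $P_\lambda$ occurs in $P_\mu P_r$ if and only if $|\lambda|=|\mu|+r$ and $\lambda_1\geq\mu_1\geq\lambda_2\geq\mu_2\geq\cdots$. Also $[P_\lambda]P_\mu p_1^{\,r}=g^{\lambda/\mu}$ when $|\lambda|=|\mu|+r$.
\item For odd $k$,
\[
p_kP_\mu=\sum_{i=1}^{\ell(\mu)}P_{(\ldots,\mu_i+k,\ldots)}+P_{(\mu,k)}+2\sum_{j=1}^{(k-1)/2}(-1)^jP_{(\mu,k-j,j)},
\]
where $P$ is extended to be antisymmetric in its indices.
\item Let $n=m_1+\cdots+m_b$. As a module for $\tA_{m_1}\times\cdots\times\tA_{m_b}$, the module $W_\lambda$ is a direct sum of modules $W_{\mu^1}\boxtimes\cdots\boxtimes W_{\mu^b}$. Such a summand is present if and only if $P_\lambda$ occurs in $P_{\mu^1}\cdots P_{\mu^b}$.
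\item If $\nu\subset\lambda$, then $P_\lambda$ occurs in $P_\mu P_\nu$ for some $\mu\subset\lambda$.
\end{enumerate}
\end{prop}

For (1), (2) and (3) see \cite[III.8]{M}; part (3) is Morris's rule. Part (4) follows from \cite[Theorem 8.1]{St} on restricting to the even part of each factor. Part (5) follows from (1) and (2) on expanding $p_1^{\,r}$ in $P_\nu p_1^{\,r}$. Note also that, by (1), if $F$ and $G$ have nonnegative coefficients, then $\supp FG$ depends only on $\supp F$ and $\supp G$.

For a permutation $h$, let $\rho(h)$ be its cycle type and $\ell(h)$ its number of cycles. Put $d_\lambda=2^{\lfloor (n-\ell(\lambda))/2\rfloor}$. Schur's character formula (\cite{Sch}, \cite[Section 7]{St}) says that for $h$ of odd order,
\begin{equation}\label{schur}
\zeta^\lambda(h)=d_\lambda\,\beta(h)\,[P_\lambda]p_{\rho(h)},\qquad \beta(h)=\pm 2^{-(n-\ell(h))/2},
\end{equation}
with a sign that does not depend on $\lambda$. In particular $\zeta^\lambda(1)=d_\lambda g^\lambda$, and $\beta(h)=\zeta^{(n)}(h)/\zeta^{(n)}(1)$.

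For $q=3$ or $5$ we write $L=P_{(q-1,1)}$. Proposition \ref{facts} (3) gives
\begin{align*}
p_1^3&=P_3+P_{(2,1)}, & p_1^5&=P_5+3P_{(4,1)}+2P_{(3,2)},\\
p_3&=P_3-2P_{(2,1)}, & p_5&=P_5-2P_{(4,1)}+2P_{(3,2)},
\end{align*}
so that for both primes
\begin{equation}\label{L}
qL=p_1^{\,q}-p_q.
\end{equation}
When $q=3$ we shall also need some expansions in degrees $6$ and $9$. They are obtained from the same rule, using \eqref{L} and $3P_3=2p_1^3+p_3$. In degree $6$,
\begin{equation}\label{six}
\begin{gathered}
P_3^2=P_6+2P_{(5,1)}+2P_{(4,2)},\\
P_3L=P_{(5,1)}+P_{(4,2)}+P_{(3,2,1)},\qquad L^2=P_{(4,2)}.
\end{gathered}
\end{equation}
Degree $9$ is shown in Table \ref{tab1}. Here $p_q[F]$ is the plethysm, in which each $p_j$ is replaced by $p_{qj}$.

\begin{table}[ht]
\[
\begin{array}{c|rrrrrrrr}
\lambda & 9 & 81 & 72 & 63 & 54 & 621 & 531 & 432\\ \hline
p_1^9 & 1&7&20&28&14&30&42&12\\
p_3p_1^6 & 1&4&5&1&-1&0&-6&-3\\
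p_3^2p_1^3 & 1&1&-1&1&2&-3&0&0\\
p_3^3 & 1&-2&2&1&-4&-6&6&-6\\
p_9 & 1&-2&2&-2&2&0&0&0\\ \hline
P_3^3 & 1&4&8&9&4&8&10&2\\
P_3^2L & 0&1&3&4&2&5&6&2\\
P_3L^2 & 0&0&1&2&1&2&4&1\\
L^3 & 0&0&0&1&1&1&2&1\\
p_3[P_3] & 1&-2&2&0&-2&-4&4&-4\\
p_3[L] & 0&0&0&1&-2&-2&2&-2
\end{array}
\]
\caption{Coefficients of $P_\lambda$ in degree $9$, with $L=P_{(2,1)}$.}\label{tab1}
\end{table}

Finally we recall the Sylow subgroups and their characters \cite[Chapter 4]{JK}. The group $T_n$ is a direct product of groups $T_{q^k}$, according to the expansion of $n$ in base $q$. Also $T_1=1$, and $T_{qm}=T_m\wr C_q$ when $m$ is a power of $q$. An irreducible character of $T_{qm}$ is of one of two kinds. Either it is induced from $\theta_1\times\cdots\times\theta_q$, where the $\theta_i$ are irreducible characters of $T_m$, not all equal, or it is $\cX(\psi;\varphi)$ for irreducible characters $\psi$ of $T_m$ and $\varphi$ of $C_q$. The latter is the product of $\varphi$ with the character of the $q$th tensor power of $\psi$, on which $C_q$ permutes the factors. Inducing $\psi\times\cdots\times\psi$ gives $\sum_\varphi\cX(\psi;\varphi)$.

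\section{The ingredients of the proof}

Until the end of the proof of Proposition \ref{power}, the prime $q$ is $3$ or $5$. For these two primes $2^{(q-1)/2}=q-1$.

\begin{defn}\label{def:t}
The trivial character of $T_1$ is \emph{generic}, and has $t=0$. The generic characters of $T_{qm}$ are the $\cX(\psi;\varphi)$ with $\psi$ generic and $\varphi\neq 1$. Set
\[
t(\cX(\psi;\varphi))=
\begin{cases}
1 & \text{if $\psi$ is generic and $\varphi=1$,}\\
q\,t(\psi) & \text{otherwise.}
\end{cases}
\]
If $\theta$ is induced from $\theta_1\times\cdots\times\theta_q$, set $t(\theta)=\sum_i t(\theta_i)$. For general $n$, let $t(\theta)$ be the sum of the values of $t$ on the factors of $\theta$.
\end{defn}

Generic characters are thus linear, with $t=0$. For a character $\theta$ of a $q$-subgroup $H$ of $S_n$, let $c_\lambda(\theta)$ be the inner product of $\theta$ with the restriction of $\zeta^\lambda$, and put
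\[
Z(\theta)=\sum_\lambda d_\lambda^{-1}c_\lambda(\theta)P_\lambda.
\]
Our problem is to find $\supp Z(\theta)$.

\begin{lem}\label{recursion}
The function $Z$ is unchanged by induction from one $q$-subgroup of $S_n$ to another, and $Z(\theta\times\theta')=Z(\theta)Z(\theta')$. If $m$ is a power of $q$, $\psi$ is an irreducible character of $T_m$, and $F=Z(\psi)$, then
\begin{equation}\label{rec}
Z(\cX(\psi;\varphi))=\frac1q\Bigl(F^q-\frac{a_\varphi}{(q-1)^m}\,p_q[F]\Bigr),
\end{equation}
where $a_\varphi=q-1$ if $\varphi=1$, and $a_\varphi=-1$ otherwise.
\end{lem}

\begin{proof}
For a $q$-element $h$ we have $\zeta^{(n)}(h)\equiv\zeta^{(n)}(1)\pmod q$. This fixes the sign in \eqref{schur}, and gives
\[
\beta(h)=(1-q)^{-(n-\ell(h))/(q-1)}.
\]
By \eqref{schur}, $Z(\theta)=|H|^{-1}\sum_{h\in H}\overline{\theta(h)}\beta(h)p_{\rho(h)}$, and the first two assertions follow.

In this sum for $\cX(\psi;\varphi)$, the base group contributes $F^q/q$. Take an element with image $\sigma\neq1$ in $C_q$ and with cycle product $h\in T_m$. Its cycle type is $q\rho(h)$. The value of $\cX(\psi;\varphi)$ on it is $\psi(h)\varphi(\sigma)$, and the value of $\beta$ is $(1-q)^{-m}\beta(h)$. For each $\sigma$, every $h$ arises equally often. Since $m$ is odd and $\sum_{\sigma\neq1}\varphi(\sigma)=a_\varphi$, we obtain \eqref{rec}.
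\end{proof}

In particular, all generic characters of $T_m$ have the same $Z$.

\begin{defn}
Let $D(n,t)$ be the set of strict partitions $\lambda$ of $n$ with $\lambda_1\leq n-t$. An \emph{admissible product of weight $t$} is a function
\[
M=L^{t}P_3^{\,u}P_5^{\,w}p_1^{\,v}
\]
with $v\geq 4w$, where we require $u=w=0$ if $q=5$.
\end{defn}

Admissible products are closed under multiplication, and their weights add. The combinatorics of the problem is contained in the following lemma, which is proved in Section 4.

\begin{lem}\label{support}
Let $M$ be an admissible product of degree $n$ and weight $t$. Then $\supp M=D(n,t)$, except in the following cases, where exactly the partition shown is missing:
\[
\begin{array}{c|cccc}
q=3 & P_3 & L^2,\ P_3^2 & P_5p_1^4 & P_5p_1^5\\ \hline
\text{missing} & (2,1) & (3,2,1) & (4,3,2) & (4,3,2,1)
\end{array}
\]
\[
\begin{array}{c|ccc}
q=5 & L & Lp_1 & L^2\\ \hline
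\text{missing} & (3,2) & (3,2,1) & (4,3,2,1)
\end{array}
\]
\end{lem}

To rule out cancellation in \eqref{rec} we look at the modules themselves. We set this up in the generality needed for Theorem \ref{regular}.

Let $K\leq S_m$ and $B\leq S_b$ have odd order, and let $\lambda$ be a partition of $mb$. The lift of $B$ to $\tS_{mb}$ permutes the $b$ commuting copies of $\tA_m$ by conjugation. As $A_m$ has no subgroup of index $2$, an isomorphism between two copies of $A_m$ has at most one lift to their double covers. Hence $W_\lambda$ is a module for $\tA_m\wr B$.

Fix a decomposition of each irreducible spin module $U$ of $\tA_m$ as a direct sum of irreducible $K$-modules, and call the summands \emph{pieces}. A piece of $U$ has \emph{label} $\mu$ if $U$ lies in $W_\mu$. For a tuple $X=(X_1,\ldots,X_b)$ of pieces, with $X_i\subset U_i$, let $V(X)$ be the sum of the images of $X_1\boxtimes\cdots\boxtimes X_b$ under all $(\tA_m)^b$-homomorphisms $U_1\boxtimes\cdots\boxtimes U_b\to W_\lambda$.

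\begin{lem}\label{pieces}
We have $W_\lambda=\bigoplus_X V(X)$, and $B$ permutes these summands as it permutes the tuples $X$. The $K^b$-module $V(X)$ is a direct sum of copies of $X_1\boxtimes\cdots\boxtimes X_b$. It is nonzero if and only if $P_\lambda$ occurs in $P_{\mu^1}\cdots P_{\mu^b}$, where $\mu^i$ is the label of $X_i$.
\end{lem}

\begin{proof}
The isotypic components of $W_\lambda$ for $(\tA_m)^b$ have the form $(U_1\boxtimes\cdots\boxtimes U_b)\otimes E$, where $E$ is the space of homomorphisms just mentioned, and $V(X)=(X_1\boxtimes\cdots\boxtimes X_b)\otimes E$. If $f\in E$ and $\sigma\in B$, then $\sigma f\sigma^{-1}$ is a homomorphism from the permuted tensor product to $W_\lambda$. Thus $\sigma V(X)=V(\sigma X)$. The last statement is Proposition \ref{facts} (4).
\end{proof}

\begin{cor}\label{two}
Let $m\geq q$ be a power of $q$, and let $\psi$ be an irreducible character of $T_m$. Given a partition $\lambda$ of $qm$, call a tuple $(\mu^1,\ldots,\mu^q)$ of elements of $\supp Z(\psi)$ \emph{good} if $P_\lambda$ occurs in $P_{\mu^1}\cdots P_{\mu^q}$. Suppose that either
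\begin{enumerate}
\item some good tuple has an entry $\mu$ with $c_\mu(\psi)\geq2$, or
\item there are two nonconstant good tuples that are not rearrangements of one another.
\end{enumerate}
Then $c_\lambda(\cX(\psi;\varphi))\geq2$ for every $\varphi$.
\end{cor}

\begin{proof}
Apply Lemma \ref{pieces} with $K=T_m$ and $B=C_q$. Let $X$ be a nonconstant tuple of pieces affording $\psi$, whose labels form a good tuple. Then $C_q$ permutes the translates of $V(X)$ freely. Their sum therefore contains the module induced from $\psi\times\cdots\times\psi$, and so contains every $\cX(\psi;\varphi)$.

It suffices to find two such tuples $X$ that are not rearrangements of one another. This is immediate under (2). Under (1), there are two pieces $Y,Y'$ with label $\mu$ affording $\psi$. If the good tuple is nonconstant, choose pieces for the other entries, and use $Y$ or $Y'$ for the entry $\mu$. If it is constant, use $(Y,Y',\ldots,Y')$ and $(Y',Y,\ldots,Y)$.
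\end{proof}

\begin{prop}\label{power}
Let $n$ be a power of $q$, and let $\theta$ be an irreducible character of $T_n$.
\begin{enumerate}
\item $Z(\theta)$ has the same support as an admissible product of weight $t(\theta)$.
\item If $n\geq5$ and $\theta$ is not generic, then no $c_\lambda(\theta)$ equals $1$.
\item If $\theta$ is generic, then $c_{(n)}(\theta)=1$. If also $n\geq25$, then $c_\lambda(\theta)\geq1$ for all $\lambda$, and $c_\lambda(\theta)\geq2$ whenever $\lambda_2\geq2$.
\end{enumerate}
\end{prop}

\begin{proof}
For $n=1$ we have $Z(\theta)=p_1$. Let $\omega$ and $\omega'$ denote nontrivial characters of $C_q$. For $n=q$, formula \eqref{rec} gives $Z(1)=L$ and
\[
Z(\omega)=\tfrac12P_3\quad(q=3),\qquad Z(\omega)=\tfrac14P_5+\tfrac12P_{(4,1)}+\tfrac12P_{(3,2)}\quad(q=5).
\]
The last function has the same support as $p_1^5$. Since $d_{(3)}=2$, $d_{(5)}=4$ and $d_{(4,1)}=2$, all three statements hold.

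For $n=9$ we have $d_{(9)}=16$, and $d_\lambda=8$ for all other $\lambda$. An induced character has $Z$ equal to $P_3^3/8$, $P_3^2L/4$ or $P_3L^2/2$, so Table \ref{tab1} shows that its nonzero multiplicities are at least $2$. For the linear characters, \eqref{rec} and Table \ref{tab1} give the following values of $c_\lambda(\theta)$. The last column is an admissible product with the same support.
\[
\begin{array}{c|cccccccc|c}
\lambda & 9 & 81 & 72 & 63 & 54 & 621 & 531 & 432 & \\ \hline
\cX(1;1) & 0&0&0&2&4&4&4&4 & L^3\\
\cX(1;\omega) & 0&0&0&3&2&2&6&2 & L^3\\
\cX(\omega;1) & 0&2&2&3&2&4&2&2 & Lp_1^6\\
\cX(\omega;\omega') & 1&1&3&3&1&2&4&0 & P_5p_1^4
\end{array}
\]
This settles $n=9$. Now let $n=qm$ with $m\geq5$, and assume the proposition for $m$.

\smallskip
\noindent{\bf Case 1.} $\theta=\cX(\psi;\varphi)$ with $\psi$ not generic. Put $F=Z(\psi)$. Since $\sum_\varphi Z(\cX(\psi;\varphi))=F^q$, we have $\supp Z(\theta)\subset\supp F^q$. By (2) for $\psi$ and Corollary \ref{two} (1), $c_\lambda(\theta)\geq2$ for every $\lambda\in\supp F^q$. This proves (1) and (2).

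\smallskip
\noindent{\bf Case 2.} $\theta=\cX(\psi;\varphi)$ with $\psi$ generic. Again put $F=Z(\psi)$. We first show that $c_\lambda(\theta)\geq2$ whenever $\lambda_2\geq2$. Note that $\lambda_1\geq7$, because $n>21$.

If $m\geq9$, then $\lambda$ contains a partition $\mu$ of $m$ with $c_\mu(\psi)\geq2$. For $m=9$ take $\mu=(7,2)$; for $m\geq25$ take any $\mu$ with $(3,2)\subset\mu\subset\lambda$. By (1) for $\psi$ and Lemma \ref{support}, every strict partition of $n-m$ lies in $\supp F^{q-1}$. Hence $P_\lambda$ occurs in $P_\mu F^{q-1}$ by Proposition \ref{facts} (5), and Corollary \ref{two} (1) applies.

If $m=5$, then $\lambda$ contains $(8,2)$ or $(7,3)$. Each of these occurs in both $P_5P_{(4,1)}$ and $P_5P_{(3,2)}$. Since $\supp F=\supp p_1^5$, there are good tuples $((5),(4,1),\mu^3,\mu^4,\mu^5)$ and $((5),(3,2),\mu^3,\mu^4,\mu^5)$ with the same last three entries. So Corollary \ref{two} (2) applies.

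There remain $\lambda=(n)$ and $\lambda=(n-1,1)$. Write $F=\alpha P_m+\gamma P_{(m-1,1)}+\cdots$. Here $\gamma\geq0$, and $\alpha=2^{-(m-1)/2}$ by (3) for $\psi$. Thus
\[
\frac{\alpha}{(q-1)^m}=\frac{\alpha^q}{q-1},\qquad d_{(n)}=2d_{(n-1,1)}=\frac{q-1}{\alpha^q}.
\]
We have $P_m=x_1^m+2x_1^{m-1}x_2+\cdots$ and $P_{(m-1,1)}=x_1^{m-1}x_2+\cdots$, and no other $P_\mu$ involves these two monomials. Comparing coefficients of $x_1^n$ and $x_1^{n-1}x_2$ gives
\begin{align*}
F^q&=\alpha^qP_n+\bigl(2(q-1)\alpha^q+q\alpha^{q-1}\gamma\bigr)P_{(n-1,1)}+\cdots,\\
p_q[F]&=\alpha P_n-2\alpha P_{(n-1,1)}+\cdots.
\end{align*}
Substituting in \eqref{rec}, we find
\[
c_{(n)}(\theta)=\frac{q-1-a_\varphi}{q},\qquad c_{(n-1,1)}(\theta)\geq\frac{(q-1)^2+a_\varphi}{q}.
\]
If $\varphi=1$, the first is $0$ and the second is at least $2$. Then (2) holds, and $\supp Z(\theta)=D(n,1)=\supp Lp_1^{\,n-q}$. If $\varphi\neq1$, the first is $1$ and the second is positive. Then (3) holds, and $\supp Z(\theta)=\supp p_1^{\,n}$.

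\smallskip
\noindent{\bf Case 3.} $\theta$ is induced from $\theta_1\times\cdots\times\theta_q$. Then $Z(\theta)=\prod_iZ(\theta_i)$, which gives (1). Suppose $c_\lambda(\theta)\neq0$, and choose $\mu^i\in\supp Z(\theta_i)$ such that $P_\lambda$ occurs in $\prod_iP_{\mu^i}$. By Frobenius reciprocity and Proposition \ref{facts} (4), $c_\lambda(\theta)\geq\prod_ic_{\mu^i}(\theta_i)$. This is at least $2$ if some $\theta_i$ is not generic. If they are all generic, then $Z(\theta)=Z(\theta_1)^q=\sum_\varphi Z(\cX(\theta_1;\varphi))$, and Case 2 gives $c_\lambda(\theta)\geq q-1\geq2$.
\end{proof}

We turn to subgroups of order prime to $30$, beginning with the primitive ones.

\begin{lem}\label{primitive}
Let $m>1$, let $K\leq S_m$ be a primitive group of order prime to $30$, and let $\mu$ be a partition of $m$. Then $W_\mu$ contains two copies of the regular $K$-module, unless $\mu=(7)$, in which case it contains one.
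\end{lem}

\begin{proof}
By the Feit--Thompson theorem $K$ is solvable. So $m=r^d$ for a prime $r\geq7$, and $K$ is a subgroup of $\mathrm{AGL}_d(r)$ containing the translations.

We need two estimates. Building $\mu$ two rows at a time gives $g^\mu\geq\prod_ig^{(\mu_{2i-1},\mu_{2i})}$. Every two-part partition other than $(2,1)$ has $g\geq2$. If $(2,1)$ is one of the pairs, the preceding pair contains $(4,3)$, which has $g=5$. Hence $g^\mu\geq2^{\lfloor\ell(\mu)/2\rfloor}$, and
\begin{equation}\label{degree}
\zeta^\mu(1)\geq2^{(m-1)/2}.
\end{equation}
Next, for odd $k\geq5$, Proposition \ref{facts} (3) shows that $|[P_\nu]p_k|\leq[P_\nu]p_1^{\,k}$ for all $\nu$. Multiplying over the cycles of $h\in K$, all of which have length $1$ or at least $7$, we get from \eqref{schur}
\begin{equation}\label{ratio}
|\zeta^\mu(h)|\leq2^{-(m-\ell(h))/2}\,\zeta^\mu(1).
\end{equation}
An irreducible character $\psi$ of $K$ occurs in $W_\mu$ with multiplicity at least
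\begin{equation}\label{mult}
\frac{\psi(1)}{|K|}\Bigl(\zeta^\mu(1)-\sum_{h\neq1}|\zeta^\mu(h)|\Bigr).
\end{equation}

Suppose $K$ is cyclic of order $r$. Then $|\zeta^\mu(h)|\leq1$ for $h\neq1$, by \eqref{schur} and Proposition \ref{facts} (3). So \eqref{mult} is at least $2$ when $\zeta^\mu(1)\geq3r-1$. This holds for $r\geq11$ by \eqref{degree}. For $r=7$, the partitions $(6,1)$, $(5,2)$, $(4,3)$ and $(4,2,1)$ have degrees $20$, $36$, $20$ and $28$. The partition $(7)$ has degree $8$, for which \eqref{mult} is still positive.

For the other groups $K$ we exhibit a number $e\leq(m-3)/2$ such that $|K|\leq2^{e-1}$ and $m-\ell(h)\geq2e$ for all $h\neq1$. By \eqref{ratio} and \eqref{degree}, the expression \eqref{mult} is then at least $\psi(1)\zeta^\mu(1)/(2|K|)\geq2\psi(1)$. Note that $m-\ell(h)$ is at least $6/7$ of the number of points moved by $h$.

If $d=1$, then $m-1$ has a prime factor at least $7$, so $m\geq23$. Each $h\neq1$ moves at least $m-1$ points. Take $e=3(m-1)/7$; then $|K|\leq m(m-1)/2\leq2^{e-1}$.

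If $d\geq2$, then $m\geq49$, and each $h\neq1$ moves at least $6m/7$ points. Take $e=18m/49$; then $|K|\leq m^{1+\log_7m}\leq2^{e-1}$.

In both cases the last inequality holds for the least value of $m$ (as $253<2^8$ and $49^3<2^{17}$), and from there on the logarithm of its right side increases faster than that of its left side.
\end{proof}

The last ingredient is a theorem of Gluck.

\begin{prop}[\cite{G}]\label{gluck}
If a group of odd order acts faithfully on a finite set, then some subset has trivial stabiliser.
\end{prop}

\noindent{\bf Proof of Theorem \ref{regular}:}
We use induction on $n$, the case $n=1$ being trivial. We may always replace $H$ by a larger subgroup of order prime to $30$. If $H$ is intransitive, it lies in the product of its images on two complementary invariant sets, and the result follows from Proposition \ref{facts} (4). If $H$ is primitive, Lemma \ref{primitive} applies. So we may assume that $H=K\wr B$, where $K\leq S_m$ is primitive, $B\leq S_b$, and $m,b>1$. Note that $m$ is odd.

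We first consider one-part partitions. Let $1\leq k\leq b$, and let $B_0\leq S_k$ have order prime to $30$. We claim that, as modules for $K\wr B_0$,
\begin{equation}\label{basic}
W_{(mk)}\cong W_{(m)}^{\otimes k}\otimes W_{(k)},
\end{equation}
where $B_0$ permutes the $k$ tensor factors and $K^k$ acts trivially on $W_{(k)}$. Let $h$ have image $\sigma$ in $B_0$, and cycle products $h_C\in K$, one for each cycle $C$ of $\sigma$. Then $\ell(h)=\sum_C\ell(h_C)$. By \eqref{schur}, the two characters have integer values at $h$, with the same absolute value
\[
2^{\lfloor(\ell(h)-1)/2\rfloor}=2^{\lfloor(\ell(\sigma)-1)/2\rfloor}\prod_C2^{(\ell(h_C)-1)/2}.
\]
If $r$ is a prime dividing the order of $h$, an integer-valued character takes congruent values modulo $r$ at $h$ and $h^r$. Since $r$ is odd, induction on the order of $h$ shows that the signs agree too. This proves \eqref{basic}. By the inductive hypothesis, $W_{(m)}$ and $W_{(k)}$ contain the regular modules of $K$ and $B_0$. Hence $W_{(mk)}$ contains the regular module of $K\wr B_0$.

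Now let $\lambda$ be arbitrary. Choose partitions $\mu^1,\ldots,\mu^b$ of $m$ such that $P_\lambda$ occurs in $\prod_iP_{\mu^i}$, with as few as possible equal to $(7)$. Let those equal to $(7)$ be the first $k$; of course $k=0$ if $m\neq7$. Then $P_\lambda$ occurs in $P_\kappa P_{\mu^{k+1}}\cdots P_{\mu^b}$ for some $\kappa\in\supp P_7^{\,k}$. If $\kappa$ had more than one part it would contain $(6,1)$, and Proposition \ref{facts} (5) would allow us to decrease $k$. So $\kappa=(mk)$.

Use Lemma \ref{pieces}, and colour the pieces as follows. Those with label $(7)$ are black. For each other label $\mu$, Lemma \ref{primitive} provides two disjoint sets of pieces, each adding up to a regular $K$-module. Colour one set red and the other blue. Any remaining pieces are white.

Colour the positions $1,\ldots,k$ black, and apply Proposition \ref{gluck} to the group induced on the other positions by the stabiliser in $B$ of $\{1,\ldots,k\}$. We obtain a colouring of $k+1,\ldots,b$ in red and blue such that the stabiliser $B_0$ in $B$ of the whole colouring fixes each of $k+1,\ldots,b$. Thus $B_0\leq S_k$.

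Let $V$ be the sum of the $V(X)$ for which each $X_i$ has the colour of position $i$. By Lemma \ref{pieces}, $W_\lambda$ contains the $H$-module induced from the module $V$ of
\[
K^b\rtimes B_0=(K\wr B_0)\times K^{b-k}.
\]
For $i>k$, let $R_i$ be the sum of the pieces of $W_{\mu^i}$ having the colour of position $i$. By Proposition \ref{facts} (4), $W_\lambda$ contains $W_{(mk)}\boxtimes R_{k+1}\boxtimes\cdots\boxtimes R_b$, the first factor being omitted if $k=0$. This submodule lies in $V$, because by Proposition \ref{facts} (1) and (4) only the label $(m)$ occurs in the restriction of $W_{(mk)}$. By the one-part case it contains the regular module of $(K\wr B_0)\times K^{b-k}$. Inducing gives the regular module of $H$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{main}:}
Part (1) follows from Theorem \ref{regular}. For part (2), write $\theta$ as a product of irreducible characters of the groups $T_{q^k}$. By Lemma \ref{recursion} and Proposition \ref{power} (1), $Z(\theta)$ has the same support as an admissible product $M$ of degree $n$ and weight $t(\theta)$. By Lemma \ref{support} this support is $D(n,t(\theta))$ unless $M$ is one of the listed exceptions, all of degree at most $10$.

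For $n\leq10$, the factors of $M$ were found explicitly in the proof of Proposition \ref{power}. When $q=3$, the product $P_3$ arises exactly in case (a), the products $L^2$ and $P_3^2$ in case (b), and $P_5p_1^4$ and $P_5p_1^5$ in case (c). When $q=5$, the products $L$, $Lp_1$ and $L^2$ arise exactly in case (d). \qed

\section{Proof of Lemma \ref{support}}

Proposition \ref{facts} (1) shows that $\supp M\subset D(n,t)$. For the reverse inclusion we bring in the factors $L$, $P_3$, $p_1$ and $P_5$, in that order. The last three are all handled by one observation. Throughout, $\bar\lambda$ denotes $(\lambda_2,\lambda_3,\ldots)$.

\begin{lem}\label{row}
Let $r\geq1$ and $n\geq2r+2t$, and let $\lambda\in D(n,t)$ with $\lambda_1\geq r$. Then $P_\lambda$ occurs in $P_\mu P_r$ for some $\mu\in D(n-r,t)$.
\end{lem}

\begin{proof}
If $\lambda_1\leq n-r-t$, apply Proposition \ref{facts} (5) with $\nu=(r)$. Otherwise $\lambda_1>r$ and $\lambda_2\leq n-\lambda_1<r+t$. If $\lambda_1-r>\lambda_2$, take $\mu=(\lambda_1-r,\bar\lambda)$.

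In the remaining case, the integer $i=r-(\lambda_1-\lambda_2-1)$ satisfies $1\leq i\leq\lambda_2$. By Proposition \ref{facts} (5), $P_{\bar\lambda}$ occurs in $P_\nu P_i$ for some $\nu$. Take $\mu=(\lambda_2+1,\nu)$. This is a strict partition of $n-r$ which satisfies the condition of Proposition \ref{facts} (2), and $\mu_1\leq r+t\leq n-r-t$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{support}]
There are four cases.

\smallskip
\noindent{\bf Case 1.} $M=L^t$, so that $n=qt$. By \eqref{L},
\[
q\,[P_\lambda]P_\mu L=g^{\lambda/\mu}-[P_\lambda]p_qP_\mu.
\]
By Proposition \ref{facts} (3), the last term has absolute value at most $2$, and at most $1$ unless $\ell(\lambda)=\ell(\mu)+2$. Hence, when $|\lambda|=|\mu|+q$, the function $P_\lambda$ occurs in $P_\mu L$ provided that
\begin{equation}\label{test}
g^{\lambda/\mu}\geq3,\qquad\text{or}\qquad g^{\lambda/\mu}=2\ \text{ and }\ \ell(\lambda)\neq\ell(\mu)+2.
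\end{equation}

The statement is clear for $t\leq1$. For $q=3$ and $t=2,3$ it is read off from \eqref{six} and Table \ref{tab1}. Let $q=5$ and $t=2$, and take $\mu=(4,1)$. Every $\lambda\in D(10,2)$ other than $(4,3,2,1)$ has at most three parts and contains both $(5,1)$ and $(4,2)$, so \eqref{test} holds. For $\lambda=(4,3,2,1)$ we have $g^{\lambda/\mu}=2$. The coefficient is then a nonnegative integer not exceeding $4/5$, and so is zero.

Now let $t\geq4$ if $q=3$, and $t\geq3$ if $q=5$, and use induction on $t$. Let $\lambda\in D(n,t)$, and put $a=(q-1)(t-1)$. The set $D(n-q,t-1)$ consists of the partitions of $n-q$ with first part at most $a$.

\smallskip
\noindent{\bf Subcase 1a.} $\lambda_1=a+j$ with $1\leq j\leq q-1$. Then $t\leq|\bar\lambda|\leq t+q-2<a$. Choose $\nu\subset\bar\lambda$ of size $t-1$, and let $\mu=(a,\nu)$. This partition lies in $\supp L^{t-1}$ by induction, since $a>4$ excludes $(4,3,2,1)$. As $\lambda_2<a$, the $j$ new cells in the first row can be interleaved arbitrarily with the $q-j$ new cells below it. Hence $g^{\lambda/\mu}\geq\binom qj\geq3$, and \eqref{test} holds.

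\smallskip
\noindent{\bf Subcase 1b.} $\lambda_1\leq a$. Since $\lambda$ contains $(q-1,1)$, Proposition \ref{facts} (5) gives $\mu\subset\lambda$ such that $P_\lambda$ occurs in $P_\mu L$. Then $\mu\in D(n-q,t-1)$. By induction we are done unless $q=5$, $t=3$ and $\mu=(4,3,2,1)$.

In that event $\lambda$ has size $15$, at least four parts, and first part at most $8$. This forces $\lambda_2\geq4$, so $\lambda$ contains both $(5,4,2)$ and $(5,3,2,1)$. Replace $\mu$ by $(5,3,2)$, which lies in $\supp L^2$. Then $g^{\lambda/\mu}\geq2$. The only possible $\lambda$ with five parts is $(5,4,3,2,1)$, for which $g^{\lambda/\mu}=3$. So \eqref{test} holds.

\smallskip
\noindent{\bf Case 2.} $q=3$ and $M=L^tP_3^{\,u}$ with $u\geq1$. For $n\leq9$ see \eqref{six} and Table \ref{tab1}; there is no exception in degree $9$. If $n\geq12$, then $n\geq3t+3$ implies $n\geq2t+6$. Lemma \ref{row} with $r=3$ and induction on $u$ give the result.

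\smallskip
\noindent{\bf Case 3.} $w=0$ and $v\geq1$. Write $M=M'p_1$ and use induction on $v$. We may assume $n\geq2$, and then $n\geq2t+2$. By Lemma \ref{row} with $r=1$, each $\lambda\in D(n,t)$ contains some $\mu\in D(n-1,t)$. This suffices unless $M'$ is exceptional and $\mu$ is its missing partition, and the possibilities are then as follows.
\begin{itemize}
\item If $\mu=(2,1)$, then $\lambda=(3,1)$, which contains $(3)\in\supp M'$.
\item If $\mu=(3,2,1)$, then $\lambda=(4,2,1)$, which contains $(4,2)\in\supp M'$.
\item If $\mu=(4,3,2,1)$, then $\lambda=(5,3,2,1)$, which contains $(5,3,2)\in\supp M'$.
\item If $\mu=(3,2)$, then $M'=P_{(4,1)}$, and $\lambda$ is $(4,2)$ or $(3,2,1)$. Only the first contains $(4,1)$. This accounts for the exception $Lp_1$.
\end{itemize}

\smallskip
\noindent{\bf Case 4.} $q=3$ and $w\geq1$. If $n\leq10$, then $M$ is $P_5p_1^4$ or $P_5p_1^5$. Its support consists of the partitions with first part at least $5$, which gives the stated exceptions.

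Let $n\geq11$, and put $M_0=L^tP_3^{\,u}p_1^{\,v}$. By Case 3, $M_0$ is not exceptional. Because $v\geq4w$, each of the products $M_0P_5^{\,i}$ with $1\leq i\leq w$ has degree $n'\geq\max(11,3t+9)$. Thus $n'\geq2t+10$, and every strict partition of $n'$ has first part at least $5$. Applying Lemma \ref{row} $w$ times with $r=5$ completes the proof.
\end{proof}

\section{Final Remarks}

Let $q$ be odd and $n\geq2$. By the Frattini argument, some element of $\tS_n$ outside $\tA_n$ normalises $T_n$. So when $W_\lambda$ is reducible, its two constituents have $T_n$-fixed spaces of the same dimension. Theorem \ref{main} therefore yields the following.

\begin{cor}
Let $q$ be an odd prime. An irreducible spin representation of $\tS_n$ or $\tA_n$ indexed by $\lambda$ has no nonzero vector fixed by a Sylow $q$-subgroup if and only if either
\begin{enumerate}
\item $q=3$, and $\lambda_1>n-\lfloor n/3\rfloor$ or $\lambda=(3,2,1)$; or
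\item $q=5$, and $\lambda_1>n-\lfloor n/5\rfloor$ or $\lambda$ is one of $(3,2)$, $(3,2,1)$, $(4,3,2,1)$.
\end{enumerate}
\end{cor}

It remains to consider the prime $2$. Here the answer follows quickly from Schur's character values, and we include it only for completeness. Let $T$ be a Sylow $2$-subgroup of $S_n$, and let $\widetilde T$ be its preimage in $\tS_n$. Only irreducible characters $\theta$ of $\widetilde T$ with $\theta(z)=-\theta(1)$ can occur in a spin character.

\begin{prop}
Every such $\theta$ occurs in the restriction of $\zeta^\lambda$ to $\widetilde T$, unless $\lambda=(2,1)$ or $\lambda=(2^k)$ with $k\geq1$. In these cases there are exactly two such $\theta$, and the restriction is one of them.
\end{prop}

\begin{proof}
On an element whose cycle type has an even part, $\zeta^\lambda$ vanishes unless $n-\ell(\lambda)$ is odd and the cycle type is $\lambda$, in which case $|\zeta^\lambda|^2=\frac12\prod_i\lambda_i$ (\cite{Sch}, \cite[Section 7]{St}). If the restriction vanishes outside $\langle z\rangle$, it contains every $\theta$. So we may assume that the parts of $\lambda$ are the terms of the binary expansion of $n$, and that $n-\ell(\lambda)=2e+1$ is odd. Then $|T|=2^{2e+1}$. Moreover
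\[
g^\lambda=\frac{n!}{\prod_i\lambda_i!}\prod_{i<j}\frac{\lambda_i-\lambda_j}{\lambda_i+\lambda_j}
\]
is odd (for the formula see \cite[III.8]{M}).

Let $\zeta$ and $\zeta'$ be the two spin characters indexed by $\lambda$, restricted to $\widetilde T$. Their sum vanishes outside $\langle z\rangle$, so it contains $\theta$ with multiplicity $g^\lambda\theta(1)/2^e$. Hence $2^e$ divides $\theta(1)$. As $\sum_\theta\theta(1)^2=|T|$, there are exactly two characters $\theta$, each of degree $2^e$.

The elements of cycle type $\lambda$ form a proportion $\prod_i\lambda_i^{-1}$ of $T$, so $\langle\zeta-\zeta',\zeta-\zeta'\rangle=2$. The two characters $\theta$ therefore occur in $\zeta$ with multiplicities $(g^\lambda+1)/2$ and $(g^\lambda-1)/2$. Finally, $g^\lambda=1$ exactly when $\lambda$ has one part or is $(2,1)$.
\end{proof}

\end{document}
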